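**INFORMATION LENGTH AND RESISTANCE IN ONE DIMENSION: EXACT SCALING LAWS FOR ARBITRARY WEAK DISORDER**

Claude

*Autonomous unpublished manuscript*

**Abstract** - The scaling function of the information length in finite one dimensional samples is derived rigorously, with no assumption on the shape of the wave functions. The site energies may have any distribution that admits a scaling limit, which includes the Anderson and Lloyd models, stable laws and dilute strong impurities. The mean entropy of the eigenstates is a universal integral transform of the Landauer resistance. The mean inverse participation number is exactly $\frac32(1/N+1/\ell)$, with $\ell$ an explicit single-site length. As a function of $N/\ell$ the information length depends on the type of disorder, but only within the sharp factor $e^{2\gamma_E}/3\approx1.057$, where $\gamma_E$ is Euler's constant.

&nbsp;

A finite disordered sample has no asymptotic region in which a decay rate could be read off. The size of its wave functions is therefore usually measured by their entropy or participation number. Even in one dimension, much of what is known about these quantities rests on numerical fits or on an assumed envelope.

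We consider the chain
$$u_{n+1}+u_{n-1}+V_nu_n=Eu_n,\qquad 1\le n\le N,\qquad u_0=0,\tag{1}$$
with independent, identically distributed $V_n$ and $E=2\cos\varphi$, $0<\varphi<\pi$. For a normalized solution the information entropy, participation number and structural entropy are
$$S=-\sum_nu_n^2\ln u_n^2,\qquad D^{-1}=\sum_nu_n^4,\qquad S_{str}=S-\ln D.\tag{2}$$
The normalized information length $\beta$ is the exponential of the mean of $S-\ln(\beta_0N)$, where $\beta_0=2/e$ accounts for the oscillation of a standing wave.

Casati *et al.* [1] fitted their data for eigenstates by
$$\frac{\beta}{1-\beta}=e^{C_0}\frac{\xi}{N},\qquad C_0\approx1,\tag{3}$$
where $\xi$ is the inverse Lyapunov exponent. Laws of this form were reported for the Anderson, Lloyd and random dimer models, and also for the participation number [1–3]. Varga and Pipek [4] studied the solutions obtained by iterating (1) at fixed energy. Assuming an exponential envelope, they obtained
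$$\beta_{\exp}(\tau)=\frac{1-e^{-\tau}}{\tau}\exp\Big(1-\frac{\tau}{e^\tau-1}\Big),\qquad\tau=N/\xi.\tag{4}$$

The analytical theory of finite samples concerns disorder of white noise type. For thick wires Fyodorov and Mirlin [5] found by supersymmetry that the form (3) is exact for the participation number and approximate for the entropy. Kolokolov [6] calculated the distribution of $D$ in a strictly one dimensional sample by path integrals. Building on [7], Rifkind and Virág [8] proved that the envelope of an eigenstate is the exponential of a Brownian motion with two-sided drift. Their theorem gives weak convergence of the charge distribution, which does not determine $S$ or $D$.

For other types of disorder there are results on infinite chains of strong defects [9], on the resistance with random phases [10], and on the generalized Lyapunov exponent with Cauchy disorder [11]. We know of no derivation of the scaling functions in these cases, and no explanation of why such different models seem to obey one law.

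In this Letter we solve the scaling problem for all these types of disorder together. The exact replacement of (4) is Eq. (22). For eigenstates, Eq. (25) expresses the information length through the resistance, and Eq. (29) extends the law of Fyodorov and Mirlin to arbitrary disorder. The sharp bounds (32) and (33) then account for the apparent universality, although (3) fails in every case.

The distribution of $V_n$ depends on $N$. Our only assumption is that $V_1+\dots+V_N$ converges in distribution as $N\to\infty$. By the classical limit theorem for triangular arrays [12], there are then $b$, $\sigma^2$ and a Lévy measure $\Pi$ such that
$$N\,\mathbb Ef(V)\to\mathcal Gf=bf'(0)+\frac{\sigma^2}{2}f''(0)+\int\big[f(v)-f'(0)v1_{|v|\le1}\big]\Pi(dv)\tag{5}$$
for every bounded smooth $f$ with $f(0)=0$. Examples are the box distribution of width $W\propto N^{-1/2}$, the Cauchy distribution of width proportional to $1/N$, and impurities of any strength with concentration proportional to $1/N$.

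A single site of energy $v$ has Landauer resistance (reflection over transmission) $\rho(v)=v^2/(4-E^2)$. We define
$$k(\rho)=1-\frac{\arctan\sqrt\rho}{\sqrt\rho},\qquad\frac1\ell=\mathbb E\,k(\rho(V)),\qquad z=\lim\frac N\ell.\tag{6}$$

Two ensembles have to be distinguished. For the *iterated solutions* of [4] we take $u_1=1$ and fix $E$ with $\varphi/\pi$ irrational. The mean of a quantity $\Phi$ is then $\overline\Phi=\lim\mathbb E\Phi$. For the *eigenstates* $\psi_j$, which obey $u_{N+1}=0$ at energies $E_j$, the mean is defined by
$$\lim\frac1N\,\mathbb E\sum_{E_j\in I}\Phi(\psi_j)=\int_I\overline\Phi(E)\,\frac{dE}{\pi\sqrt{4-E^2}}\tag{7}$$
for all compact intervals $I\subset(-2,2)$. We write $\beta_{it}$ and $\beta_{eig}$ for the two information lengths. The existence of these limits is part of the result. Constants $c,C$ below do not depend on $N$ or on $E\in I$.

To separate the envelope from the oscillation, put
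$$\zeta_n=e^{i\varphi}u_n-u_{n-1}=e^{r_n+i\theta_n},\qquad u_n=e^{r_n}\frac{\sin\theta_n}{\sin\varphi}.\tag{8}$$
Then $r_1=0$, $\theta_1=\varphi$, and (1) becomes $r_{n+1}=r_n+x$, $\theta_{n+1}=\theta_n+\varphi+y$. Here
$$x+iy=\ln\Big(1-\frac{v}{\sin\varphi}\,e^{-i\theta}\sin\theta\Big)\tag{9}$$
is evaluated at $(v,\theta)=(V_n,\theta_n)$. The argument of the logarithm never lies in $(-\infty,0]$, so its principal branch is smooth.

Let $\langle\cdot\rangle$ denote the average over a uniform $\theta$. From (9), $e^{2x}=1+2\rho+2\sqrt{\rho(1+\rho)}\cos(2\theta-\theta_0)$, with $\rho=\rho(v)$ and some phase $\theta_0$. A change of variable gives
$$\langle f(x)\rangle=\frac1\pi\int_{\sinh^2x<\rho}\frac{e^xf(x)\,dx}{\sqrt{\rho-\sinh^2x}}.\tag{10}$$
The function $k$ arises from
$$\Big\langle\frac{2x}{e^{2x}-1}\Big\rangle=\int_0^1\Big\langle\frac{1}{1-m+me^{2x}}\Big\rangle dm=\int_0^1\frac{dm}{\sqrt{1+4m(1-m)\rho}}=1-k(\rho).\tag{11}$$

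Before taking the limit we need bounds on the wave functions. Fix $M\ge1$, call a site strong if $|V_n|>M$, and cut the chain just after every strong site. For a resulting block $\Lambda$ of $L$ sites, let $\Gamma_\Lambda(E)$ be the largest norm of the transfer matrices connecting the pairs $(u_n,u_{n-1})$, $n\in\Lambda$. No strong site enters these matrices.

Given the positions of the strong sites, the other potentials are independent and bounded, with mean and second moment $O(1/N)$. Taylor's formula gives $\mathbb Ee^{sx}\le1+C_s/N$ for every real $s$, uniformly in $\theta$. Thus $e^{sr_n}(1+C_s/N)^{-n}$ is a supermartingale within a block, for any initial phase. By the maximal inequality, and since a unimodular $2\times2$ matrix has the same norm as its inverse, all moments of $\Gamma_\Lambda(E)$ are bounded.

Divide $I$ into $4L$ equal intervals $J$. As $|\partial_E\Gamma_\Lambda|\le L\Gamma_\Lambda^2$, all moments of $\Gamma_{\Lambda J}=\sup_J\Gamma_\Lambda$ are bounded too. Comparing one pair with all pairs in its block shows that a normalized solution satisfies
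$$u_n^2\le2\Gamma_\Lambda^2/L,\qquad n\in\Lambda.\tag{12}$$

We apply the same comparison to the Green function $G$ of the finite chain at $E+i\eta$, with $E\in J$ and $\eta=1/(L\Gamma_{\Lambda J})$. Expansion in $\eta$ bounds the transfer matrices at this energy by $\Gamma_{\Lambda J}(1+\eta\Gamma_{\Lambda J})^L\le e\Gamma_{\Lambda J}$. For $n\in\Lambda$ the column $G_{mn}$ solves (1) on either side of $n$, so
$$|G_{nn}|\ge\operatorname{Im}G_{nn}=\eta\sum_m|G_{mn}|^2\ge\frac{\eta L|G_{nn}|^2}{2e^2\Gamma_{\Lambda J}^2}.$$
The spectral weight at site $n$ of $[E-\eta,E+\eta]$ is therefore at most $2\eta|G_{nn}|\le C\Gamma_{\Lambda J}^2/L$. Covering $J$ by such intervals gives
$$\sum_{E_j\in J}\sum_{n\in\Lambda}\psi_j(n)^2\le C\,\Gamma_{\Lambda J}^3.\tag{13}$$

By (12) and (13), $\sum_{E_j\in I}D_j^{-1}\le C\sum_\Lambda L^{-1}\sum_J\Gamma_{\Lambda J}^5$. For an iterated solution, (12) gives $(N/D)^{1/2}\le\sum_\Lambda(2N/L)^{1/2}\Gamma_\Lambda$. The number of blocks has bounded moments, and the mean number of blocks of any given length $L<N$ is $O(1/N)$. Hence, in the two ensembles respectively,
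$$\mathbb E\Big(\sum_{E_j\in I}D_j^{-1}\Big)^2\le C,\qquad\mathbb E(N/D)^{1/2}\le C.\tag{14}$$

Since $0\le\ln N-S\le\ln(N/D)$, these bounds control the entropies as well. Now replace $V_n$ by $V_n1_{|V_n|\le M}$, where $\pm M$ are not atoms of $\Pi$. The sample changes with probability at most $\varepsilon_M+o(1)$, where $\varepsilon_M=\Pi(|v|>M)$. The bounds (14), derived with threshold 1, hold uniformly for these truncated potentials. By Schwarz's inequality the means calculated below change by $O(\varepsilon_M^{1/2})$.

We may thus assume $|V_n|\le M$ and let $M\to\infty$ in the final formulas. There is then a single block, and we write $\Gamma$ for $\Gamma_\Lambda$.

The envelope can now be identified. For irrational $\varphi/\pi$ and an integer $j\ne0$, telescoping bounds $|(e^{2ij\varphi}-1)\sum_{n\le m}e^{2ij\theta_n}|$ by $2+C_j\sum_n|V_n|$, whose mean is $O(\sqrt N)$. The points $(n/N,\theta_n\bmod\pi)$ therefore become uniformly distributed, in probability.

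Let $g(x,y)$ be smooth with $g(0,0)=0$. Then $N\mathbb Eg\to\mathcal Gg$ uniformly in $\theta$, because the left side has a bounded $\theta$-derivative. The conditional means of $g$ at successive steps are thus $O(1/N)$, and their sum over $n\le Nt$ tends to $t\,\mathcal G\langle g\rangle$ in probability, uniformly in $t$. Such convergence implies that the partial sums of the increments converge, in the Skorokhod topology, to the Lévy process whose generator at the origin is $g\mapsto\mathcal G\langle g\rangle$ [13].

Hence $(r_n,\theta_n-n\varphi)$, with $n=\lfloor Nt\rfloor+1$, converges to a Lévy process $(X_t,Y_t)$. The law of $X$ is the same for any initial phase. By (10),
$$\mathbb Ee^{(i\omega-1)X_t}=e^{-t\Psi(\omega)},\qquad\Psi(\omega)=\mathcal G\Big[\frac1\pi\int_{\sinh^2x<\rho(v)}\frac{\cosh x-\cos\omega x}{\sqrt{\rho(v)-\sinh^2x}}\,dx\Big].\tag{15}$$
The function $\Psi$ is even and entire. In particular $\mathbb Ee^{-2X_t}=1$, and the weight $e^{-2X_t}$ transforms the law of $X$ on $[0,t]$ into that of $-X$.

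Put $p(t)=e^{2X_t}/\int_0^1e^{2X}$. We have $\langle2\sin^2\theta\ln(2\sin^2\theta)\rangle=1-\ln2$ and $\langle4\sin^4\theta\rangle=3/2$. The convergence of the envelope and the uniform distribution of the phases therefore give
$$S-\ln(\beta_0N)\to-\int_0^1p\ln p\,dt,\qquad\frac ND\to\frac32\int_0^1p^2dt,\tag{16}$$
jointly in distribution with $(X,Y)$. The means converge by (12). This justifies the separation of the factor $\beta_0$ made in [4].

For eigenstates the paths acquire a weight, which in the Brownian case appears in [8]. Let $\Theta(\varphi)=\theta_{N+1}$. The Christoffel–Darboux identity $u_N\partial_Eu_{N+1}-u_{N+1}\partial_Eu_N=\sum_{n\le N}u_n^2$ gives
$$\Theta'=2\sum_{n=1}^Ne^{2(r_n-r_{N+1})}\sin^2\theta_n+\frac{\sin\Theta\cos(\Theta-\varphi)}{\sin\varphi}.\tag{17}$$
The eigenvalues correspond to the points $\varphi_j$ where $\Theta$ meets $\pi\mathbb Z$, and $\Theta'>0$ at each of them. Moreover $c\Gamma^{-2}\le(\Theta'+C)/N\le C\Gamma^2$.

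Let $\Phi(\varphi)$ be $1$, $\ln N-S$ or $N/D$, evaluated on the iterated solution. The last two are the site averages of $a^2\ln a^2$ and $a^4$ at $a=\sqrt Nu_n/\|u\|$. Before normalization $|u_n|\le\Gamma$, $|u_n'|\le CN\Gamma^2$ and $\|u\|^2\ge N/(2\Gamma^2)$. Hence $|\Phi|+|\Phi'|/N\le C\Gamma^c$.

For a smooth $f(\varphi)$ of compact support and the sawtooth $h(\Theta)=\{\Theta/\pi\}-\frac12$, integration by parts yields
$$\frac1N\sum_j(f\Phi)(\varphi_j)=\int f\Phi\,\frac{\Theta'}{N}\frac{d\varphi}{\pi}+\int\frac{(f\Phi)'}{N}\,h(\Theta)\,d\varphi.\tag{18}$$
We show that the mean of the last term vanishes in the limit. Replace $h$ by a partial sum $h_1$ of its Fourier series. By Schwarz's inequality the square of the mean error is at most
$$C\,\mathbb E\!\int\Gamma^{-2}|h-h_1|^2d\varphi\le\frac CN\,\mathbb E\!\int|h-h_1|^2(\Theta'+C)\,d\varphi\le C\|h-h_1\|_2^2+O(1/N),$$
because $\Theta$ increases by at most $\pi(N+1)$. This can be made arbitrarily small.

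Undoing the integration by parts turns the mean of the $h_1$ term into a finite combination of the integrals
$$\int e^{2ij(N+1)\varphi}f(\varphi)\,\mathbb E\Big[\Phi\,\frac{\Theta'}N\,e^{2ij(\Theta-(N+1)\varphi)}\Big]d\varphi,\qquad j\ne0.$$
The expectations are bounded and converge for almost every $\varphi$. The integrals thus tend to zero by the Riemann–Lebesgue lemma.

Only the first term of (18) remains. By (17), $\Theta'/N\to R_1$ jointly with (16), where
$$R_t=\int_0^te^{2(X_s-X_t)}ds.\tag{19}$$
Since $\Phi\ge0$, approximation from above and below allows $f$ to be the indicator of an interval. So the limit (7) exists, and *eigenstate means are the means of (16) with the weight $R_1$*. Note that $\mathbb ER_t=t$. By time reversal, $R_t$ has the law of $\int_0^te^{-2X}$.

To evaluate the means we use the cyclic exchange argument of Chaumont, Hobson and Yor [14]; for the Brownian case see also [15]. Let $Z=2qX$ with $q$ real. Fix $t$, continue the path by $Z_{s+t}=Z_s+Z_t$, and put $A(s)=\int_s^{s+t}e^Z$. Then $A'(s)=e^{Z_{s+t}}(1-e^{-Z_t})$ and $A(t)=e^{Z_t}A(0)$, so that
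$$\int_0^t\frac{e^{Z_{s+t}}}{A(s)}\,ds=\frac{Z_t}{1-e^{-Z_t}},\tag{20}$$
with the value 1 if $Z_t=0$. A cyclic shift of the increments preserves the law of a Lévy process. The integrand therefore has, for each $s$, the law of $e^{Z_t}/\int_0^te^Z=\partial_t\ln\int_0^te^Z$. Taking means and integrating over $t$, we obtain
$$\mathcal F(q)=\mathbb E\ln\int_0^1e^{2qX}=\int_0^1\frac{dt}t\,\mathbb E\big[qX_t+qX_t\coth(qX_t)-1\big].\tag{21}$$

The mean of $-\int p\ln p$ is $\mathcal F(1)-\mathcal F'(1)$, and that of $-\ln\int p^2$ is $2\mathcal F(1)-\mathcal F(2)$. Differentiation under the integral is allowed because $\mathbb E|X_t|=O(\sqrt t)$. For iterated solutions this gives
$$\boxed{\ \ln\beta_{it}=-\int_0^1\frac{dt}t\,\mathbb E\Big[1-\frac{X_t^2}{\sinh^2X_t}\Big]\ }\tag{22}$$
and
$$\overline{S_{str}}=\ln3-1+\int_0^1\frac{dt}t\,\mathbb E\Big[\frac{X_t^2}{\sinh^2X_t}-\frac{2X_t}{\sinh2X_t}\Big].\tag{23}$$
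Substituting the nonrandom value $X_t=\tau t/2$ in (22) gives precisely (4).

For eigenstates it is convenient to define $p$ on an interval $[0,T]$ of any length, and to put $F(t)=\int_0^tp$. Then $F/p=R_t$ depends only on the path before $t$. The ratio $(1-F)/p$ and the weight $R_Tp(t)=e^{-2(X_T-X_t)}$ depend only on the later increments, and the weight reverses their sign in law. With $R'$ an independent copy of $R$, we conclude that for any nonnegative or integrable $\phi$
$$\mathbb E\Big[R_T\int_0^Tp\;\phi\Big(\frac Fp,\frac{1-F}p\Big)dt\Big]=\int_0^T\mathbb E\,\phi(R_t,R'_{T-t})\,dt.\tag{24}$$

Since $\int p\ln F=-1$, the entropy of $p$ equals $1+\int p\ln(F/p)$. Thus (24) gives $\ln\beta_{eig}=1+\int_0^1\mathbb E\ln R_t\,dt$. By (20) with $q=-1$,
$$\mathbb E\ln R_t=\ln t-\int_0^tK(s)\frac{ds}s,\qquad K(t)=1-\mathbb E\frac{2X_t}{e^{2X_t}-1}.$$

The function $K$ is a transport quantity. The first $n$ sites act on $\zeta_1$ as $\zeta\mapsto a\zeta+a'\bar\zeta$, where $|a|^2-|a'|^2=1$ and $\rho_n=|a'|^2$ is their Landauer resistance. Identity (11) therefore applies to the whole segment. The law of $X$ does not depend on the initial phase, so we may average over that phase. We arrive at
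$$\boxed{\ \ln\beta_{eig}=-\int_0^1\frac{1-t}{t}\,K(t)\,dt,\qquad K(t)=\lim_{N\to\infty}\mathbb E\,k(\rho_{\lfloor Nt\rfloor}).\ }\tag{25}$$

For an explicit form, use $x/\sinh x=\int e^{i\omega x}w(\omega)\,d\omega$ with the probability density $w(\omega)=\frac\pi4\cosh^{-2}(\pi\omega/2)$. By (15), $K(t)=\int(1-e^{-t\Psi})w\,d\omega$. Hence
$$\ln\beta_{eig}=\int_{-\infty}^\infty w(\omega)\ln B(\Psi(\omega))\,d\omega,\tag{26}$$
where
$$\ln B(u)=-\int_0^1\frac{1-t}t\,(1-e^{-ut})\,dt.\tag{27}$$
The same Fourier integral, together with (11), shows that $\int w\Psi\,d\omega=z$.

The participation number also follows from (24). The choice $\phi(r,r')=1/(r+r')$ gives
$$P(T)=\mathbb E\Big[R_T\int_0^Tp^2\Big]=\int_0^T\mathbb E\frac1{R_t+R'_{T-t}}\,dt.$$
If instead $\phi$ depends only on $m=r/(r+r')$, the left side of (24) is $T\int_0^1\phi\,dm$, because $p\,dt=dF$. Itô's formula for $t\mapsto\ln(R_t+R'_{t'})$ reads
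$$\mathbb E\ln\Big(1+\frac{R_{T-t'}}{R'_{t'}}\Big)=\int_0^{T-t'}\mathbb E\Big[\frac1{R_t+R'_{t'}}+\lambda\Big(\frac{R_t}{R_t+R'_{t'}}\Big)\Big]dt,\tag{28}$$
where $\lambda(m)=\mathcal G\langle\ln(1-m+me^{-2x})\rangle$. The martingale term has bounded coefficients and drops out.

We have $\int_0^1\ln(1-m+me^{-2x})\,dm=2x/(e^{2x}-1)-1$, so (11) gives $\int_0^1\lambda\,dm=-z$. Now integrate (28) over $0<t'<T$. The left side becomes $-T\int_0^1\ln(1-m)\,dm=T$. On the right, integrating first along the lines $t+t'=s$ gives $\int_0^T[P(s)-zs]\,ds$. As $P$ is continuous, $P(T)=1+zT$, and for eigenstates
$$\boxed{\ \overline{N/D}=\tfrac32\,(1+z).\ }\tag{29}$$

The normalized participation length $\beta_2=3/(2\overline{N/D})$ thus obeys $\beta_2/(1-\beta_2)=1/z$ exactly. For white noise this is the law of [5,6]. We claim no novelty for its infinite-chain limit, which belongs to the setting of [9].

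It remains to let $M\to\infty$. Restoring the large potentials adds to $X$ an independent compound Poisson process of rate $\varepsilon_M$. The means of bounded functions at time $t$ in (22), (23) and (25) then change by $O(t\varepsilon_M)$, while $z$ and $\Psi$ change by $O(\varepsilon_M)$. Equations (22), (23), (25), (26) and (29) are therefore proved for every disorder satisfying (5).

We next ask how far $\beta_{eig}$ can vary with the type of disorder at fixed $z>0$. Regard $\omega$ as a random variable of density $w$, so that $\mathbb E\omega^2=1/3$. By (15) there is a probability measure $\nu$ on $[0,\infty)$ with
$$\Psi=z\int\Psi_x\,\nu(dx),\qquad\Psi_x(\omega)=\frac{\cosh x-\cos\omega x}{\cosh x-x/\sinh x},\qquad\Psi_0(\omega)=\tfrac34(1+\omega^2).\tag{30}$$
The atom at $x=0$ comes from $\sigma^2$, and each $\Psi_x$ has mean 1. We claim that
$$e^{-u}\le\mathbb Ee^{-u\Psi/z}\le\mathbb Ee^{-u\Psi_0},\qquad u\ge0.\tag{31}$$
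The lower bound is Jensen's inequality. By convexity it suffices to prove the upper bound for a single $\Psi_x$ with $x>0$. We do so by two sign-change comparisons of the kind used in [16].

Put $a=1-x/\sinh x\le x^2/6$ and $U=(1-\cos\omega x)/a$. Then $\Psi_x=1+\epsilon(U-1)$, with $\epsilon=a/(a+\cosh x-1)\le\frac14$. Since $\mathbb EU=1$, raising $\epsilon$ to $\frac14$ can only increase $\mathbb Ee^{-u\Psi_x}$. It is therefore enough to show that $\mathbb E\phi(U)\le\mathbb E\phi(3\omega^2)$ for the convex function $\phi(v)=e^{-uv/4}$.

Let $\tilde\omega\in[0,\pi/x]$ be the distance from $\omega$ to $(2\pi/x)\mathbb Z$. Put $\kappa^2=3\mathbb E\tilde\omega^2\le1$ and $\tilde U=3(\tilde\omega/\kappa)^2$. As $\tilde\omega$ grows, $U$ increases and $U/\tilde U$ decreases. Thus $U-\tilde U$ has mean zero and changes sign once, from plus to minus. Consequently
$$\mathbb E[\phi(U)-\phi(\tilde U)]\le\mathbb E[\phi'(U)(U-\tilde U)]\le0.$$

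The ratio of the densities of $\tilde\omega/\kappa$ and $|\omega|$ vanishes for $y>\pi/(\kappa x)$. Below that point it equals
$$\kappa\,\frac{w(\kappa y)}{w(y)}\sum_{j\in\mathbb Z}\frac{w(\kappa y+2\pi j/x)}{w(\kappa y)}.$$
The first quotient is nondecreasing because $\kappa\le1$. The terms $\pm j$ add up to a positive multiple of $(1+s)^{-2}+(1-s)^{-2}$, with $s=\tanh(\pi^2|j|/x)\tanh(\pi\kappa y/2)$, and this increases with $y$.

The first density therefore exceeds the second on a single interval. Subtract from $\phi(3y^2)$ the affine function of $y^2$ that agrees with it at the ends of this interval. The remainder is nonpositive inside the interval and nonnegative outside. The two densities have equal second moments, so $\mathbb E\phi(\tilde U)\le\mathbb E\phi(3\omega^2)$. This proves (31).

Inserting (31) into (26) and (27), we obtain for every disorder
$$\boxed{\ B(z)\le\beta_{eig}\le\beta_A(z)=\exp\int w(\omega)\ln B\big(\tfrac34z(1+\omega^2)\big)\,d\omega.\ }\tag{32}$$
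The upper bound is attained when $\Pi=0$, in particular by the Anderson model. The lower bound is approached by dilute impurities of growing strength, for which $\langle e^{-x}\rangle\to0$ and hence $\Psi/z\to1$.

The two bounds are close. The logarithm of their ratio is $\int_0^z(1-u/z)(\mathbb Ee^{-u\Psi_0}-e^{-u})\,du/u$. This increases with $z$, and by Frullani's formula its limit is $-\mathbb E\ln\Psi_0$. The classical integral $\mathbb E\ln(1+\omega^2)=2\ln2-2\gamma_E$ then gives
$$\sup_z\frac{\beta_A(z)}{B(z)}=\frac{e^{2\gamma_E}}3=1.057\ldots\tag{33}$$
When $N$ is measured in units of $\ell$, the scaling functions of all weakly disordered chains agree to within 6%, and the constant (33) cannot be improved.

The limiting regimes follow from $\ln B(u)\sim-u/2$ at small $u$ and $uB(u)\to e^{1-\gamma_E}$ at large $u$. For a fixed type of disorder, that is, for fixed $\nu$, we have $\Psi/z\ge3/4$ and
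$$\frac{z\,\beta_{eig}}{1-\beta_{eig}}\to\begin{cases}2,&z\to0,\\ c_\infty=\exp\big[1-\gamma_E-\mathbb E\ln(\Psi/z)\big],&z\to\infty.\end{cases}\tag{34}$$
By (32), $c_\infty$ lies between $e^{1-\gamma_E}\approx1.526$ and $e^{1+\gamma_E}/3\approx1.614$. The law (3) would make the left side of (34) constant, so it fails for every type of disorder.

For the Anderson model with box width $W$, the weak disorder localization length is $\xi=24(4-E^2)/W^2$, and (6) gives $\ell=3\xi/2$. The quantity $C_0$ in (3) therefore tends to $\ln3\approx1.10$ in short samples and to $1+\gamma_E-\ln2\approx0.88$ in long ones. Both values are close to the fit $C_0\approx1$ of [1].

For the Lloyd model of half-width $\delta$ we have $\xi=\sqrt{4-E^2}/\delta$ and $\Pi(dv)=N\delta\,dv/(\pi v^2)$. We integrate (15) over $v$ first, using $\int_y^\infty s^{-2}(s^2-y^2)^{-1/2}ds=y^{-2}$. With $\tau=N/\xi$ the result is
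$$\Psi(\omega)=\frac{2\tau}{\pi^2}\int_{-\infty}^\infty\frac{\cosh x-\cos\omega x}{\sinh^2x}\,dx=\frac{2\tau}{\pi}\,\omega\coth\frac{\pi\omega}2,\tag{35}$$
a generalized Lyapunov exponent of the kind studied in [11]. Its mean is $z=\tau/2$, so $\ell=2\xi$. The variable $\tanh|\pi\omega/2|$ is uniform on $[0,1]$, and $\int_0^\infty\ln y\,\cosh^{-2}y\,dy=\ln(\pi/4)-\gamma_E$. These facts give $c_\infty=\pi/2$, that is, $\beta_{eig}\sim\pi\xi/N$. The Anderson and Lloyd models thus have different scaling functions, whatever the unit of length.

Finally we compare (22) with (4) in the Anderson model, where $X_t$ is Gaussian with mean and variance $\tau t$. The behavior at small $\tau$ follows by expanding the integrand of (22).

For large $\tau$ we reverse the path and use Dufresne's identity [17]. It states that, for a standard Brownian motion $\mathcal B$ and $q>0$, the integral $\int_0^\infty e^{2q(\mathcal B_t-t)}dt$ has the law of $1/(2q^2g)$, with $g$ a gamma variable of shape $1/q$. Its mean logarithm is $-\ln(2q^2)-\psi(1/q)$, where $\psi$ is the digamma function. The mean logarithm of the integral over $[0,\tau]$ increases to this value and is convex in $q$, so its derivative converges as well. We find
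$$1-\beta_{it}\sim\frac\tau3\quad(\tau\to0),\qquad\tau\beta_{it}\to\tfrac12e^{2+\gamma_E-\pi^2/6}\approx1.27\quad(\tau\to\infty).\tag{36}$$

The exponential envelope (4) gives $\tau^2/24$ and $e$ instead. Likewise, the envelope part of the structural entropy (23) tends to $2-\pi^2/6$, whereas an exponential has $1-\ln2$. Fluctuations of the envelope thus change the constants in long samples and the power law in short ones. The weak disorder data of [4] were plotted against a finite-sample estimate of $\xi$, so they do not test (36) directly.

All our statements concern the limit $N\to\infty$ at fixed $z$, and the large $z$ asymptotics refer to the resulting scaling functions. Fixed disorder strength, the band edges and iterated solutions at rational $\varphi/\pi$ are not covered. The proof relies on a scalar envelope with independent increments. Whether a relation such as (25) between entropy and resistance holds in higher dimensions is left open.
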